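\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hc}{\textsc{HybCore}}
\newcommand{\hl}{\textsc{HybCore}$_\lambda$}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\True}{\kw{true}}
\newcommand{\False}{\kw{false}}
\newcommand{\fst}{\operatorname{\mathsf{fst}}}
\newcommand{\snd}{\operatorname{\mathsf{snd}}}
\newcommand{\inl}{\operatorname{\mathsf{inl}}}
\newcommand{\inr}{\operatorname{\mathsf{inr}}}
\newcommand{\dom}{\operatorname{\mathsf{dom}}}
\newcommand{\ass}{\coloneqq}
\newcommand{\now}[1]{\lceil #1\rceil}
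\newcommand{\brks}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\msem}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\mif}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\rec}[3]{\kw{rec}\,#1\,#2.\,#3}
\newcommand{\tr}[4]{(#1\ass #2.\,#3\mathbin{\&}#4)}
\newcommand{\vctx}{\vdash_{\kw v}}
\newcommand{\cctx}{\vdash_{\kw c}}
\newcommand{\To}{\Downarrow}
\newcommand{\emp}{\varnothing}
\newcommand{\lrule}[3]{\textbf{(#1)}\ \frac{#2}{#3}}

\title{An Adequate Higher-Order Language for Hybrid Computation,\\ and the Limits of Full Abstraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hybrid programs interleave instantaneous computation with evolution over real time. Goncharov and Neves proved a first-order while-language for such programs sound and adequate with respect to a \emph{hybrid monad}, and left its extension to higher types and general recursion as a goal. We give this extension and prove soundness and adequacy at all types. Sequential composition is not Scott continuous, and the ordinal number of unfoldings that recursion needs is exactly $\omega\cdot 2$.

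We then ask whether adequacy can be strengthened to \emph{full abstraction}. When all ground functions are available as primitives, our semantics is fully abstract precisely for computations with first-order inputs and ground output. At all types, the answer is negative for every complete extensional model: whatever the primitives, a fully abstract model contains an increasing sequence without an upper bound. Milner's theorem for PCF thus has no hybrid counterpart, even if continuity is given up.
\end{abstract}

\section{Introduction}

\textbf{\emph{Motivation and context.}}
A hybrid program denotes a \emph{trajectory}: a value that varies over an interval of real time. Trajectories form a monad $H$~\cite{GJN18}, so that hybridness is a computational effect in the sense of Moggi~\cite{Moggi}. On this basis Goncharov and Neves~\cite{GN19} designed the while-language \hc{}. Their main theorem says that its operational semantics and its interpretation in $H$ assign the same trajectory to every closed program.

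\hc{} has no functions, so it cannot express, say, a control loop that is parametric in its plant and its controller. The long-term goal named in~\cite{GN19} is a higher-order language with general recursion. The obstacle is sequential composition. In $x\ass p;q$, the program $q$ is consulted at \emph{every} instant of the run of $p$, and the composite stops as soon as $q$ fails to answer. One observation can therefore depend on infinitely many calls, and Kleene's construction of fixpoints gives wrong results.

\medskip\noindent
\textbf{\emph{Contributions and overview of \hl{}.}}
We add function types and recursion at all types to \hc{}, and call the result \hl{}. Its operational semantics has a single judgement, whereas that of~\cite{GN19} also needs an auxiliary semantics of durations. Its denotational semantics uses $H$, ordered by prefix, and monotone maps. We prove the following.
\begin{itemize}
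\item The semantics is sound and adequate at all types (Theorem~\ref{thm:adeq}). On \hc{} it agrees with that of~\cite{GN19}, because the Elgot iteration of $H$ is a least fixpoint for our order (Proposition~\ref{prop:elgot}).
\item Unfolding every recursion $\omega\cdot2$ times gives the correct trajectory for all programs of ground type, and no smaller ordinal does (Theorem~\ref{thm:ordinal}).
\item The semantics is fully abstract for all terms with ground inputs and output, in particular for \hc{}. With all ground functions as primitives, we determine exactly the types at which it is fully abstract (Theorem~\ref{thm:fa}).
\item No extensional model in which increasing sequences have upper bounds is fully abstract at all types (Theorem~\ref{thm:nogo}). This holds for every choice of primitives and assumes neither continuity nor the use of $H$.
\end{itemize}
The last result rules out the natural strongest form of the adequacy theorem, a fully abstract domain semantics. It leaves room for incomplete models. A syntactic one exists (Remark~\ref{rem:term}); we do not construct a syntax-free one.

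\medskip\noindent
\textbf{\emph{Related work.}}
The later adequacy theorems for hybrid programs that we know of concern first-order imperative languages, deterministic~\cite{GNP20} or stochastic~\cite{NPS25}. Least fixpoints over ordered trajectories are used in~\cite{GJN18,DG20,GNP20}, but for monads other than $H$, and it is noted in~\cite{GNP20} that no similar description was available for $H$ itself.

Our adequacy proof uses the usual relation between denotations and terms~\cite{Plotkin77,Winskel}, and we derive a context lemma from that relation as in~\cite{Pitts}. Monotone maps and transfinite iteration are familiar from countable nondeterminism. There Apt and Plotkin~\cite{AP86} showed that \emph{continuous} fully abstract least-fixpoint semantics is impossible, while fully abstract models without continuity do exist~\cite{Laird}.

For PCF, Milner~\cite{Milner} constructed a fully abstract, extensional and complete model. Normann~\cite{Normann} showed that it contains limits which are not sequential; see also~\cite{NS12,Sazonov}. The nested calls in Section~\ref{sec:nogo} are adapted from the examples of Normann and Sazonov, and we prove non-definability by a logical relation in the tradition of~\cite{Sieber}. In PCF those limits are harmless, since a program inspects only a finite part of its argument. We show that a hybrid program can detect them.

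\section{Preliminaries and Notation}

We write $\real_+$ for the non-negative reals and $2=\{\True,\False\}$. A \emph{dcpo} is a poset with suprema of directed subsets, and it is \emph{pointed} if it has a least element $\bot$. Sets are regarded as discrete dcpos. Maps between dcpos are required to be monotone, and \emph{never} to be continuous. The monotone maps $X\to Y$, ordered pointwise, form a dcpo, which is pointed if $Y$ is.

For a monotone endomap $\Phi$ of a pointed dcpo, put $\Phi^0=\bot$ and $\Phi^{\alpha+1}=\Phi(\Phi^\alpha)$, and take suprema at limit ordinals. This sequence increases and stabilises at the least fixpoint $\mu\Phi$. Both $\Phi^\alpha$ and $\mu\Phi$ are monotone in $\Phi$. \emph{Fixpoint induction} is the resulting principle that a set contains $\mu\Phi$ if it contains $\bot$ and is closed under $\Phi$ and directed suprema.

A relation on typed terms is \emph{compatible} if it is preserved by every term former and by adding unused variables. Such a relation is reflexive and is preserved by program contexts.

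\section{A Higher-Order Language for Hybrid Computation}

Like \hc{}, our language is fine-grain call-by-value~\cite{LPT}. Its types are
\[
A,B\Coloneqq \nat\mid\real\mid 1\mid 2\mid A\times B\mid A\to B .
\]
The first four are the \emph{base} types. Types without arrows are \emph{ground} and are written $G$. The \emph{first-order} types are given by $D\Coloneqq G\mid D\times D\mid G\to D$.

We fix a signature $\Sigma$ of symbols, each naming a function from a ground type to a base type. Solutions of differential equations enter the language as such symbols. We assume only that there are constants for all elements of the base types, and that $\Sigma$ contains the Boolean connectives and $+,-,\leq,=$ on $\nat$ and $\real$ (with truncated subtraction on $\nat$). We call $\Sigma$ \emph{full} if it names every function from a ground type to a base type.

\begin{figure}[t]
\small
\begin{gather*}
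\frac{x\colon A\text{ in }\Gamma}{\Gamma\vctx x\colon A}\qquad
\frac{c\text{ a constant of type }A}{\Gamma\vctx c\colon A}\qquad
\frac{\kw{op}\colon G\to A\text{ in }\Sigma\quad\Gamma\vctx v\colon G}{\Gamma\vctx\kw{op}(v)\colon A}\qquad
\frac{\Gamma\vctx v\colon A\quad\Gamma\vctx w\colon B}{\Gamma\vctx\brks{v,w}\colon A\times B}\\[1.5ex]
\frac{\Gamma\vctx v\colon A\times B}{\Gamma\vctx\fst v\colon A}\qquad
\frac{\Gamma\vctx v\colon A\times B}{\Gamma\vctx\snd v\colon B}\qquad
\frac{\Gamma,f\colon A\to B,x\colon A\cctx p\colon B}{\Gamma\vctx\rec fxp\colon A\to B}\\[2.5ex]
\frac{\Gamma\vctx v\colon A}{\Gamma\cctx\now v\colon A}\qquad
\frac{\Gamma\cctx p\colon A\quad\Gamma,x\colon A\cctx q\colon B}{\Gamma\cctx x\ass p;q\colon B}\qquad
\frac{\Gamma\vctx v\colon2\quad\Gamma\cctx p\colon A\quad\Gamma\cctx q\colon A}{\Gamma\cctx\mif vpq\colon A}\\[1.5ex]
\frac{\Gamma,t\colon\real\vctx v\colon A\quad\Gamma,x\colon A\vctx w\colon2}{\Gamma\cctx\tr xtvw\colon A}\qquad
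\frac{\Gamma\vctx v\colon A\to B\quad\Gamma\vctx w\colon A}{\Gamma\cctx v\,w\colon B}\qquad
\frac{\Gamma\cctx p\colon A}{\Gamma\cctx\kw{flag}(p)\colon A\times2}
\end{gather*}
\caption{Term formation rules for values (top) and computations (bottom)}\label{fig:lang}
\end{figure}

The terms are given in Figure~\ref{fig:lang}. The computation $\now v$ returns $v$ at once. The computation $\tr xtvw$ follows the curve $t\mapsto v$ for as long as its value $x$ satisfies $w$. The computation $\kw{flag}(p)$ runs $p$ and pairs its value with a Boolean that is true exactly at the instant when $p$ ends.

We identify terms up to projections of pairs and evaluation of $\Sigma$-operations on constants. Every closed value is then a constant, a pair of closed values, or a $\kw{rec}$-abstraction. Every type has a closed value. Pattern matching on pairs is expressed by projections. We write $\lambda x.\,p$ for $\rec fxp$ and $p;q$ for $x\ass p;q$ when $f$, respectively $x$, is not used, and we abbreviate
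\begin{align*}
\Omega&=(\rec fx{f\,x})\,\star, &
\kw{inst}(p)&=u\ass\kw{flag}(p);\ \mif{\snd u}{\now{\fst u}}{\Omega},\\
\kw{tick}&=\tr xtt{x\leq1}, &
\kw{wait}(d)&=\tr xtt{x\leq d};\now\star .
\end{align*}
Thus $\kw{inst}(p)$ behaves like $p$ if $p$ ends at time $0$, and like $\Omega$ otherwise.

A while-loop of \hc{} tests its condition only at the end of each run of the body. Accordingly, we define $x\ass p\ \kw{while}\ v\ \{q\}$ to be $u\ass\kw{flag}(p);W u$, where
\begin{equation}\label{eq:while}
W=\rec f{\brks{x,c}}{\mif{c\wedge v}{(u\ass\kw{flag}(q);f\,u)}{\now x}} .
\end{equation}
Conversely, $\kw{flag}(p)$ is expressed by the loop
$u\ass(x\ass p;\now{\brks{x,\False}})\ \kw{while}\ \neg\snd u\ \{\now{\brks{\fst u,\True}}\}$.
So the only real additions to \hc{} are functions and recursion.

\begin{example}[A generic control loop]
For a controller $k\colon A\to U$, a plant $e\colon U\times A\to A$ and an initial state $a$, the closed-loop system is
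\[
\lambda\brks{k,\brks{e,a}}.\ x\ass\now a\ \kw{while}\ \True\ \{u\ass k\,x;\ e\,\brks{u,x}\}.
\]
\end{example}

\begin{example}[Infinitely many calls in one time unit]\label{ex:all}
For $z\colon\real\to1$, let
\[
\kw{all}(z)=y\ass\kw{tick};\,z\,y,\qquad
\kw{cut}(z)=u\ass\kw{flag}(\kw{all}(z));\ \mif{\snd u}{\Omega}{\now\star}.
\]
The program $\kw{all}(z)$ reaches time $1$ only if $z$ answers on all of $[0,1]$. The program $\kw{cut}(z)$ is the same run with its end point, if it has one, removed. To range over $\nat$ we use
\[
\kw{lev}=\rec fy{\mif{y\leq0\vee1\leq y}{\now0}{(n\ass f(y+y);\now{n+1})}},
\]
which instantly returns a number $\ell(y)$, with $\ell(2^{-n})=n$.
\end{example}

\section{Operational Evolution Semantics}

The judgement $p,t\To v,c$ says that the closed computation $p$ has the value $v$ at time $t\in\real_+$, and the flag $c\in2$ says whether $p$ ends at that time. It is defined inductively in Figure~\ref{fig:oper}. As in~\cite{GN19}, sequential composition may have a continuum of premises.

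\begin{figure}[t]
\small
\begin{gather*}
\lrule{now}{}{\now v,0\To v,\True}\qquad
\lrule{flag}{p,t\To v,c}{\kw{flag}(p),t\To\brks{v,c},c}\qquad
\lrule{app}{p[(\rec fxp)/f,v/x],t\To w,c}{(\rec fxp)\,v,t\To w,c}\\[1.5ex]
\lrule{if$_1$}{p,t\To v,c}{\mif\True pq,t\To v,c}\qquad
\lrule{if$_2$}{q,t\To v,c}{\mif\False pq,t\To v,c}\\[1.5ex]
\lrule{tr}{t\in I=\{r\in\real_+\mid\forall r'\in[0,r].\ w[v[r'/s]/x]=\True\}\qquad c=(t\text{ is the maximum of }I)}{\tr xsvw,t\To v[t/s],c}\\[1.5ex]
\lrule{seq$_1$}{(p,s\To v_s,\False)_{s\leq t}\qquad(q[v_s/x],0\To w_s,c_s)_{s\leq t}}{x\ass p;q,\ t\To w_t,\False}\\[1.5ex]
\lrule{seq$_2$}{(p,s\To v_s,\False)_{s<d}\quad(q[v_s/x],0\To w_s,c_s)_{s<d}\quad p,d\To v,\True\quad q[v/x],t\To w,c}{x\ass p;q,\ d+t\To w,c}
\end{gather*}
\caption{Big-step evolution semantics}\label{fig:oper}
\end{figure}

\begin{proposition}[Determinacy]\label{prop:det}
For given $p$ and $t$, at most one judgement $p,t\To v,c$ is derivable.
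\end{proposition}
\begin{proof}
We compare two derivations, by induction on the first. Only for $x\ass p;q$ is there a choice of rule. Suppose that one derivation ends in \textbf{(seq$_2$)} with parameter $d$, and the other in \textbf{(seq$_1$)} or in \textbf{(seq$_2$)} with a larger parameter. Then they contain the premises $p,d\To v,\True$ and $p,d\To v_d,\False$, against the induction hypothesis. So both use the same rule with the same parameter, and the induction hypothesis applies, first to the premises on $p$ and then to those on $q$.
\end{proof}

\section{Denotational Evolution Semantics}

We present the hybrid monad with the end marker stored inside the trajectory. This presentation suggests the order that we need.

\begin{definition}[Ordered hybrid monad]\label{def:H}
Let $X$ be a dcpo. A \emph{trajectory} over $X$ is a partial map $m$ from $\real_+$ to $X\times2$, with downward closed domain, whose second component (the \emph{flag}) can be true only at the maximum of the domain. We write $m^t$ for the first component of $m(t)$. If the flag at $d$ is true, $m$ \emph{ends} at $d$; if there is no such $d$, it is \emph{divergent}. The set $HX$ of trajectories is ordered by
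\[
m\sqsubseteq m'\quad\text{iff}\quad\text{for all }t\in\dom m:\ t\in\dom m',\ m^t\leq m'^t,\text{ and the flags at $t$ agree.}
\]
The trajectory $\eta(a)$ has domain $\{0\}$ and value $(a,\True)$. We put $\kappa(m)(t)=((a,c),c)$ when $m(t)=(a,c)$. For $k\colon X\to HY$, the trajectory $k^\star(m)$ is defined exactly in the following cases.
\begin{enumerate}
\item[(a)] If $m(t)=(a,\False)$ and $k(m^s)\neq\emp$ for all $s\leq t$, then $k^\star(m)(t)=(k(a)^0,\False)$.
\item[(b)] If $m$ ends at $d$, $k(m^s)\neq\emp$ for all $s<d$, and $t\in\dom k(m^d)$, then $k^\star(m)(d+t)=k(m^d)(t)$.
\end{enumerate}
\end{definition}

On underlying sets, this is the monad $H$ and the transformation $\kappa$ of~\cite[Section~6]{GN19}. Trajectories that end are the closed convergent ones, and the others are closed or open divergent according to their domain. Two consequences of the definition will be used often.
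\begin{enumerate}
\item[(H1)] If $t\in\dom m$, then $t\in\dom k^\star(m)$ iff $k(m^s)\neq\emp$ for all $s\leq t$. If $m$ is divergent, then so is $k^\star(m)$, and $\dom k^\star(m)\subseteq\dom m$.
\item[(H2)] $k^\star(m)\neq\emp$ iff $m\neq\emp$ and $k(m^0)\neq\emp$. In that case $k^\star(m)^0=k(m^0)^0$, and the flag of $k^\star(m)$ at $0$ is the conjunction of those of $m$ and $k(m^0)$.
\end{enumerate}

\begin{lemma}
$HX$ is a pointed dcpo. Directed suprema are computed pointwise on the union of the domains. The maps $\eta$, $\kappa$ and $(k,m)\mapsto k^\star(m)$ are monotone.
\end{lemma}
\begin{proof}
The empty trajectory $\emp$ is least. Members of a directed set agree on flags wherever both are defined. If one member ends at $d$, so does every member above it, and the union of the domains is $[0,d]$. The pointwise supremum is therefore a trajectory, and it is the least upper bound. For monotonicity of $k^\star(m)$, note that the hypotheses of (a) and (b) persist when $k$ and $m$ increase. The claims on $\eta$ and $\kappa$ are clear.
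\end{proof}

For discrete $X$, it follows that $\eta(a)$ is maximal, and that comparable trajectories with the same domain are equal.

Base types denote the corresponding sets, products denote products, and $\sem{A\to B}$ is the pointed dcpo of all monotone maps $\sem A\to H\sem B$. Values and computations of type $A$ in context $\Gamma$ denote maps from $\sem\Gamma$ to $\sem A$ and to $H\sem A$, respectively. Variables, constants, operations, pairs, projections and conditionals have their evident meaning, and
\begin{align*}
\sem{\now v}\gamma&=\eta(\sem v\gamma), &
\sem{x\ass p;q}\gamma&=\bigl(\sem q(\gamma,-)\bigr)^\star(\sem p\gamma),\\
\sem{v\,w}\gamma&=(\sem v\gamma)(\sem w\gamma), &
\sem{\kw{flag}(p)}\gamma&=\kappa(\sem p\gamma),\\
\sem{\rec fxp}\gamma&=\mu\Phi_\gamma, &
\text{where }\ \Phi_\gamma(\varphi)&=\sem p(\gamma,\varphi,-).
\end{align*}
Finally, $\sem{\tr xtvw}\gamma$ has the domain
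\[
I_\gamma=\{t\in\real_+\mid\forall s\in[0,t].\ \sem w(\gamma,\sem v(\gamma,s))=\True\},
\]
has the value $\sem v(\gamma,t)$ at $t$, and ends at the maximum of $I_\gamma$ if there is one.

The \emph{base components} of an element are the components of base type that are reached by projections alone. By induction on values, the base components of $\sem v\gamma$ depend only on those of $\gamma$. Hence so does $I_\gamma$. It follows by induction on terms that all denotations are monotone, that they depend monotonically on the denotations of subterms, and that $\sem{p[v/x]}\gamma=\sem p(\gamma,\sem v\gamma)$.

\begin{theorem}[Soundness and Adequacy]\label{thm:adeq}
Let $p$ be a closed computation of any type.
\begin{enumerate}
\item If $p,t\To v,c$, then $\sem p(t)=(\sem v,c)$.
\item If $\sem p(t)=(a,c)$, then $p,t\To v,c$ for a unique closed value $v$, and $\sem v=a$.
\end{enumerate}
\end{theorem}

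The theorem follows from two lemmas.

\begin{lemma}\label{lem:sound}
If $p,t\To v,c$, then $\sem p(t)=(\sem v,c)$.
\end{lemma}
\begin{proof}
Use induction on the derivation. For \textbf{(app)}, the fixpoint equation and substitution show that the computations in the premise and the conclusion have the same denotation. By the induction hypothesis, the premises of \textbf{(seq$_1$)} and \textbf{(seq$_2$)} yield the hypotheses of clauses (a) and (b) of Definition~\ref{def:H}. The other rules restate the semantic clauses.
\end{proof}

For the converse, we define by induction on types a relation $\lhd$ between semantic elements and closed terms. On values, it is equality at base types and componentwise at products. Further,
\begin{align*}
\varphi\lhd r&\quad\text{iff}\quad a\lhd v\text{ implies }\varphi(a)\lhd r\,v &&\text{(functions)},\\
m\lhd p&\quad\text{iff}\quad m(t)=(a,c)\text{ implies }p,t\To v,c\text{ for some $v$ with }a\lhd v&&\text{(computations)}.
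\end{align*}
For open terms, let $e\preceq e'$ mean that $\sem e\gamma\lhd e'\sigma$ whenever $\sigma$ is a closed substitution and $\gamma\lhd\sigma$ componentwise.

\begin{lemma}\label{lem:compat}
The relation $\preceq$ is compatible.
\end{lemma}
\begin{proof}
First, for a fixed closed term $e$, the set $\{a\mid a\lhd e\}$ is closed under directed suprema. This follows by induction on types, and only the case of computations needs comment. Let $m=\bigsqcup_i m_i$ with $m_i\lhd p$, and let $m(t)=(a,c)$. For each $i$ with $t\in\dom m_i$, we have $p,t\To v_i,c$ and $m_i^t\lhd v_i$. By determinacy all these $v_i$ are one value $v$. Hence $a=\bigsqcup_i m_i^t\lhd v$.

Now fix $\gamma\lhd\sigma$. We treat the three substantial term formers; the others are immediate from the corresponding rules.

\emph{Sequential composition.} Let $p\preceq p'$ and $q\preceq q'$, and put $m=\sem p\gamma$ and $k=\sem q(\gamma,-)$. For every $s\in\dom m$ there is $v_s$ with $m^s\lhd v_s$ such that $p'\sigma$ evaluates at $s$ to $v_s$, with the flag of $m$. Consequently $k(m^s)\lhd q'\sigma[v_s/x]$. If $k(m^s)\neq\emp$, this gives $q'\sigma[v_s/x],0\To w_s,c_s$ with $k(m^s)^0\lhd w_s$. So if $k^\star(m)$ is defined at some instant by clause (a), all premises of \textbf{(seq$_1$)} are available. If it is defined by clause (b), all premises of \textbf{(seq$_2$)} are available, the last one from $k(m^d)\lhd q'\sigma[v_d/x]$. In both cases the resulting values are related and the flags agree.

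\emph{Evolution.} Let $v\preceq v'$ and $w\preceq w'$. For each $s$ we have $\sem v(\gamma,s)\lhd v'\sigma[s/t]$, so the two guards have the same truth value at $s$. Thus $I_\gamma$ is the interval $I$ of rule \textbf{(tr)}, and that rule gives the claim.

\emph{Recursion.} Let $p\preceq p'$ and $r=(\rec fx{p'})\sigma$. The set $\{\varphi\mid\varphi\lhd r\}$ contains $\bot$ and is closed under directed suprema. If $\varphi\lhd r$ and $a\lhd v$, then $\Phi_\gamma(\varphi)(a)\lhd p'\sigma[r/f,v/x]$, so $\Phi_\gamma(\varphi)(a)\lhd r\,v$ by \textbf{(app)}. The set is therefore closed under $\Phi_\gamma$, and fixpoint induction gives $\mu\Phi_\gamma\lhd r$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:adeq})]
Clause (1) is Lemma~\ref{lem:sound}. By Lemma~\ref{lem:compat}, $\sem p\lhd p$, which provides the value $v$ in clause (2). It is unique by Proposition~\ref{prop:det}, and $\sem v=a$ by clause (1).
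\end{proof}

It remains to compare our loops with those of~\cite{GN19}. These are interpreted by the Elgot iteration $(-)^\dagger$ of $H$, which is constructed indirectly in~\cite{GJN18}.

\begin{proposition}\label{prop:elgot}
For sets $X,Y$ and $f\colon X\to H(Y+X)$, the map $f^\dagger\colon X\to HY$ is the least fixpoint of $V\mapsto[\eta,V]^\star f$. Consequently, every term of \hc{} has the same denotation here as in~\cite{GN19}.
\end{proposition}
\begin{proof}
We use the following facts from~\cite{GJN18}, in the form recalled in~\cite[Section~6]{GN19}. The map $f^\dagger$ is a fixpoint. There is a monad $H'$ of trajectories that may have gaps, with an iteration operator $(-)^\ddagger$. There is a monad morphism $\rho\colon H'\to H$, which preserves gap-free trajectories and sends any other one to the divergent trajectory preceding its first gap. It has a right inverse $\upsilon$, and $f^\dagger=\rho\,g^\ddagger$ for $g=\upsilon f$. Put $g_0=\eta\inr$ and $g_{n+1}=[\eta\inl,g_n]^\star g$. If $g^\ddagger(x)$ is defined at $t$, then some $g_n(x)$ is defined at $t$ with a value in the summand $Y$ \cite[Lemma~25]{GJN18}.

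Let $f_n=\rho\,g_n$, so that $f_0=\eta\inr$ and $f_{n+1}=[\eta\inl,f_n]^\star f$. By induction, every fixpoint $V$ satisfies
\begin{equation}\label{eq:unroll}
V=[\eta,V]^\star f_n\qquad\text{for all }n.
\end{equation}
Let $t\in\dom f^\dagger(x)$, and choose $n$ such that $g_n(x)$ has a value in $Y$ at $t$. Then $t\in\dom f_n(x)$. Otherwise $g_n(x)$ would have a gap before $t$, so $f_n(x)$ would be divergent, and~\eqref{eq:unroll} for $f^\dagger$ would contradict (H1).

Let $V$ be the least fixpoint. Taking $t=0$ in the previous paragraph, \eqref{eq:unroll} shows that $V(x)\neq\emp$ whenever $f^\dagger(x)\neq\emp$. For general $t$, (H1) and~\eqref{eq:unroll} now show that $t\in\dom V(x)$. Thus $V(x)\sqsubseteq f^\dagger(x)$ have the same domain, and are equal.

In~\cite{GN19} the loop $x\ass p\ \kw{while}\ v\ \{q\}$ denotes $(f^\dagger)^\star(\kappa\sem p)$, where $f(x,c)$ is $(H\inr)(\kappa(\sem qx))$ if $c\wedge\sem vx$ holds and $\eta(\inl x)$ otherwise. The functional defining $W$ in~\eqref{eq:while} is $V\mapsto[\eta,V]^\star f$, so the two meanings of loops agree. All other clauses are the same.
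\end{proof}

Together with the main theorem of~\cite{GN19}, this shows that the two operational semantics also assign the same trajectories to \hc{} programs. No other result of this paper depends on Proposition~\ref{prop:elgot}.

\section{Transfinite Unfolding of Recursion}

For an ordinal $\alpha$, define $\sem-_\alpha$ like $\sem-$, but with $\Phi_\gamma^\alpha$ in place of $\mu\Phi_\gamma$ at every $\kw{rec}$. These approximate denotations are monotone in the environment and in $\alpha$, lie below $\sem-$, and respect substitution. For closed $r=\rec fxp$ and $v$ they satisfy
\begin{equation}\label{eq:unfold}
\sem{r\,v}_{\alpha+1}\sqsupseteq\sem{p[r/f,v/x]}_\alpha .
\end{equation}
In a continuous semantics $\alpha=\omega$ would give $\sem-$, and cardinality considerations alone suggest an uncountable ordinal here. The exact answer is as follows.

\begin{theorem}\label{thm:ordinal}
The least ordinal $\alpha$ such that $\sem p_\alpha=\sem p$ for all closed computations $p$ of ground type is $\omega\cdot2$.
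\end{theorem}

The reason is that the infinitely many side calls in a derivation all concern time $0$, where derivations are finite. We write $m(t)\sqsupseteq(a,c)$ if $m$ is defined at $t$ with flag $c$ and $m^t\geq a$.

\begin{lemma}\label{lem:fuel}
Suppose that $p,t\To v,c$.
\begin{enumerate}
\item If $t=0$, there is $k<\omega$ such that $\sem p_{\alpha+k}(0)\sqsupseteq(\sem v_\alpha,c)$ for all $\alpha$.
\item In general, there is $k<\omega$ such that
\begin{enumerate}
\item[(i)] $\sem p_{\omega+k}(s)\sqsupseteq(\sem{v'}_n,c')$ whenever $s\leq t$, $p,s\To v',c'$ and $n<\omega$;
\item[(ii)] if $c=\True$, then $\sem p_{\alpha+k}(t)\sqsupseteq(\sem v_\alpha,\True)$ for all $\alpha\geq\omega$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) and then (2), each by induction on the derivation. For \textbf{(now)} and \textbf{(tr)} take $k=0$. For conditionals and \textbf{(flag)} keep the bound of the premise. For \textbf{(app)} add one and use~\eqref{eq:unfold}. It remains to consider $x\ass p;q$.

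(1) At time $0$ either rule has just two premises, $p,0\To v,c_1$ and $q[v/x],0\To w,c_2$. Let $k_1,k_2$ be their bounds and $k=k_1+k_2$. Then $\sem p_{\alpha+k}(0)\sqsupseteq(\sem v_{\alpha+k_2},c_1)$. Applying $\sem q_{\alpha+k}$ to this initial value gives a trajectory above $\sem{q[v/x]}_{\alpha+k_2}$, whose value at $0$ is above $(\sem w_\alpha,c_2)$. Conclude by (H2).

(2) Let $k_1$ be the bound of the premise on $p$ at the latest instant. Let $k_2$ be the bound of the last premise in the case of \textbf{(seq$_2$)}, and $0$ in the case of \textbf{(seq$_1$)}. Put $k=k_1+k_2$. Each premise $q[v_s/x],0\To w_s,c_s$ has a finite bound $j_s$ by (1). For all $\beta\geq\omega+k_1$ and $n<\omega$, clause (i) for $p$ gives $\sem p_\beta(s)\sqsupseteq(\sem{v_s}_{n+j_s},\False)$. Hence
\[
\sem q_\beta\bigl(\sem p_\beta^s\bigr)\sqsupseteq\sem{q[v_s/x]}_{n+j_s},
\]
and the right-hand side is non-empty with initial value above $\sem{w_s}_n$. By determinacy, $x\ass p;q$ evaluates at such an instant $s$ to $w_s,\False$. This proves (i) at these instants and finishes the case of \textbf{(seq$_1$)}.

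For \textbf{(seq$_2$)}, it also supplies the side conditions of Definition~\ref{def:H}(b). By clause (ii) for $p$, for every $\alpha\geq\omega$ the trajectory $\sem p_{\alpha+k}$ ends at $d$ with a value above $\sem v_{\alpha+k_2}$. From time $d$ on, $\sem{x\ass p;q}_{\alpha+k}$ is therefore above the shift by $d$ of $\sem{q[v/x]}_{\alpha+k_2}$. By determinacy, a judgement for $x\ass p;q$ at $d+s$ comes from one for $q[v/x]$ at $s$. The remaining claims thus follow from (i) and (ii) for the last premise.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:ordinal})]
By Theorem~\ref{thm:adeq} and Lemma~\ref{lem:fuel}(2), $\sem p_{\omega\cdot2}$ has the same domain as $\sem p$. It lies below $\sem p$, so at ground type they are equal.

For the lower bound, consider the function of type $\nat\times\real\to1$ given by
\begin{align*}
r=\kw{rec}\,f\,\brks{k,y}.\ &\kw{if}\ k=0\ \kw{then}\ \bigl(\mif{y\leq0\vee1\leq y}{\now\star}{f\brks{0,y+y}}\bigr)\\
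&\kw{else}\ \mif{k=1}{(y'\ass\kw{tick};f\brks{0,y'})}{f\brks{k-1,y}},
\end{align*}
and let $\Phi$ be its functional. There is no inner $\kw{rec}$, so $\sem r_\alpha=\Phi^\alpha$. We have $\sem r(0,y)=\eta(\star)$ for all $y$, so $\sem r(k,y)$ has domain $[0,1]$ for $k\geq1$. On the other hand, $\Phi^n(0,y)=\emp$ for $0<y\leq2^{-n}$. Hence $\dom\Phi^n(k,y)\subseteq\{0\}$ for all $k\geq1$ and $n<\omega$, and the same holds for $\Phi^\omega$. By induction on $j$, $\dom\Phi^{\omega+j}(k,y)\subseteq\{0\}$ for $k>j$. So stage $\omega+j$ is incorrect for the program $r\brks{j+1,0}$, and so is every earlier stage.
\end{proof}

\section{Full Abstraction for the Hybrid Monad}

For terms $e,e'$ with the same typing, let $e\lesssim e'$ mean that $C[e],t\To v,c$ implies $C[e'],t\To v,c$ for every context $C$ that makes them closed computations of ground type. \emph{Contextual equivalence} $e\simeq e'$ means $e\lesssim e'$ and $e'\lesssim e$.

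\begin{lemma}\label{lem:ctx}
\begin{enumerate}
\item If $\sem e\sqsubseteq\sem{e'}$, then $e\lesssim e'$.
\item For computations $p,q$ of ground type in any context $\Gamma$, we have $p\lesssim q$ iff $\sem{p\sigma}\sqsubseteq\sem{q\sigma}$ for all closed substitutions $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\sem{C[e]}\sqsubseteq\sem{C[e']}$, and Theorem~\ref{thm:adeq} applies.

(2) For necessity use the context $x_1\ass\now{\sigma(x_1)};\dots;x_n\ass\now{\sigma(x_n)};[\,]$. For sufficiency let $\gamma\lhd\sigma$. Then $\sem p\gamma\lhd p\sigma$. By Theorem~\ref{thm:adeq} every judgement for $p\sigma$ holds for $q\sigma$, so $\sem p\gamma\lhd q\sigma$. Thus $p\preceq q$, and Lemma~\ref{lem:compat} gives $\sem{C[p]}\lhd C[q]$. Conclude by soundness.
\end{proof}

The semantics is \emph{fully abstract at $(\Gamma,A)$} if $p\lesssim q$ implies $\sem p\sqsubseteq\sem q$ for all computations $p,q$ of type $A$ in context $\Gamma$.

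\begin{theorem}[Full Abstraction]\label{thm:fa}
\begin{enumerate}
\item If $A$ and all types in $\Gamma$ are ground, the semantics is fully abstract at $(\Gamma,A)$.
\item If $\Sigma$ is full, $A$ is ground and all types in $\Gamma$ are first-order, it is fully abstract at $(\Gamma,A)$.
\item If $A$ is not ground, or some type in $\Gamma$ is not first-order, there are computations $p\simeq q$ of type $A$ in context $\Gamma$ with $\sem p\neq\sem q$.
\end{enumerate}
\end{theorem}

The positive part rests on definability.

\begin{lemma}\label{lem:def}
Let $\Sigma$ be full and $D$ first-order. For every ground $G$, every function $\sem G\to\sem D$ is the denotation of a value $x\colon G\vctx v\colon D$.
\end{lemma}
\begin{proof}
Use induction on $D$; base types and products are clear. For $D=G'\to D'$, we are given a trajectory $m_{x,x'}\in H\sem{D'}$ for every $x,x'$. By fullness and the induction hypothesis, there are values $\mathit{def}$, $\mathit{run}$ and $u$ in the variables $x,x',y$ with the following meanings. The value $\mathit{def}$ is true iff $y\in\dom m_{x,x'}$. The value $\mathit{run}$ is true iff $\mathit{def}$ is true or $m_{x,x'}$ is divergent. The value $u$ denotes $m_{x,x'}^y$ where this is defined. Take
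\[
v=\lambda x'.\ y\ass\tr ytt{\mathit{run}};\ \mif{\mathit{def}}{\now u}{\Omega}.
\]
If $m_{x,x'}$ ends at $d$, the clock ends at $d$. Otherwise the clock runs forever, and $\Omega$ restricts it to $\dom m_{x,x'}$. In both cases the body denotes $m_{x,x'}$.
\end{proof}

The negative part rests on the fact that values produced before the end of a trajectory are only ever run at time $0$. We express this by two relations $\approx_0$ and $\approx$ on each semantic domain. Both are equality at base types and componentwise at products. Further:
\begin{itemize}
\item $m\approx_0m'$ iff both are empty, or both are non-empty with the same flag at $0$ and $m^0\approx_0m'^0$;
\item $m\approx m'$ iff they have the same domain and flags, $m^t\approx_0m'^t$ for all $t$ in the domain, and $m^d\approx m'^d$ if they end at $d$;
\item $\varphi\approx_0\varphi'$ iff $a\approx_0a'$ implies $\varphi(a)\approx_0\varphi'(a')$;
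\item $\varphi\approx\varphi'$ iff $\varphi\approx_0\varphi'$, and $a\approx a'$ implies $\varphi(a)\approx\varphi'(a')$.
\end{itemize}
Note that $\approx$ is contained in $\approx_0$. We call two terms \emph{related} if their denotations send $\approx_0$-related environments to $\approx_0$-related results, and likewise for $\approx$.

\begin{lemma}\label{lem:zero}
Relatedness is compatible. In particular, $\sem v\approx_0\sem v$ for closed $v$, and related terms are contextually equivalent.
\end{lemma}
\begin{proof}
For sequential composition, the claim for $\approx_0$ is (H2). For $\approx$, let $m\approx m'$ and $k\approx k'$. At every instant $s$ of $m$ we have $k(m^s)\approx_0k'(m'^s)$. So the side conditions in Definition~\ref{def:H} agree, and clause (a) produces $\approx_0$-related values. At an end point $d$ we have $k(m^d)\approx k'(m'^d)$, which settles clause (b).

For evolutions, related guards agree at every instant, so the intervals agree. For recursion, both relations relate $\bot$ to $\bot$ and are closed under suprema of chains of related pairs, by induction on types. Transfinite induction then relates the iterates of the two functionals, and hence their least fixpoints. The other cases are immediate. Finally, $\approx$ is equality on trajectories of ground type, so Theorem~\ref{thm:adeq} gives the last claim.
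\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:fa})]
In cases (1) and (2), every $\gamma\in\sem\Gamma$ is denoted by a closed substitution, using constants or Lemma~\ref{lem:def}. So Lemma~\ref{lem:ctx}(2) applies.

For (3), note that every non-ground type $Y$ has closed values $v_1,v_2$ whose denotations are $\approx_0$-related and have no common upper bound. At a function type take $v_i=\lambda x.\,\kw{wait}(i);\now z$ for a closed value $z$. At a product, pair such values with a fixed one.

If $A$ is not ground, take these values for $Y=A$. The computations $\tr xt{v_i}\True$, $i=1,2$, never end, so they are related and hence equivalent. Their denotations differ.

For every type $X$ that is not first-order, we construct $x\colon X\cctx p_X\colon1$ such that $\sem{p_X}a=\emp$ whenever $a\approx_0a$, but not for all $a$. If $X=Y\to Z$ with $Y$ non-ground, take
\[
p_X=\kw{inst}(x\,v_1);\ u\ass\kw{flag}(x\,v_2);\ \mif{\snd u}{\Omega}{\now\star}.
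\]
If $a\approx_0a$ and $a\sem{v_1}$ ends at $0$, then so does $a\sem{v_2}$. Hence $\sem{p_X}a=\emp$ whenever $a\approx_0a$. The result is non-empty for the monotone map $a$ that is $\sem{\now z}$ above $\sem{v_1}$, is $\sem{\kw{wait}(1);\now z}$ above $\sem{v_2}$, and is empty elsewhere, where $z$ is a closed value of type $Z$. If $X=G\to X'$, then $X'$ is not first-order; take $x'\ass x\,c;p_{X'}$ for a closed value $c$, and use (H2). If $X$ is a product, project to a factor that is not first-order.

By Lemmas~\ref{lem:zero} and~\ref{lem:ctx}(2), $p_X\simeq\Omega$. For a closed value $z$ of type $A$, the computations $p_X;\now z$ and $\Omega;\now z$ are therefore equivalent, and their denotations differ.
\end{proof}

Fullness cannot be omitted from clause (2). To show this we use the programs of Example~\ref{ex:all}. Call $\Gamma,y\colon\real\cctx p\colon1$ a \emph{test} if $\sem p$ takes only the values $\eta(\star)$ and $\emp$. Say that $\gamma$ \emph{passes} it if $\sem p(\gamma,r)=\eta(\star)$ for all $r\in[0,1]$.

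\begin{lemma}\label{lem:test}
For a test $p$, the denotations of $\kw{all}(\lambda y.\,p)$ and $\kw{cut}(\lambda y.\,p)$ differ at $\gamma$ iff $\gamma$ passes $p$. If no closed substitution passes $p$, the two programs are contextually equivalent.
\end{lemma}
\begin{proof}
The first trajectory ends iff $\gamma$ passes $p$. The second is the first with its end point, if any, removed. Now apply Lemma~\ref{lem:ctx}(2).
\end{proof}

\begin{proposition}
If all functions named in $\Sigma$ are Borel, the semantics is not fully abstract at $(g\colon\real\to2,\ 1)$.
\end{proposition}
\begin{proof}
Let $R$ be the rotation of $[0,1)$ by $\sqrt2-1$. Consider the test that, for $y\in[0,1)$, succeeds iff $\kw{inst}(g\,y)$ and $\kw{inst}(g\,(Ry))$ return different values, and that succeeds for all other $y$. Passing it amounts to computing instantly a map $\chi\colon[0,1)\to2$ with $\chi(Ry)\neq\chi(y)$ for all $y$. Classically, such maps exist by the axiom of choice, and none is Lebesgue measurable: it would be invariant under the ergodic rotation $R^2$, hence almost everywhere constant. By Lemma~\ref{lem:test}, it suffices to show that a closed $g$ can only compute a measurable map in this way.

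Let $p$ have only $y\colon\real$ free. We claim that the set of $r$ for which $p[r/y]$ has a derivation at time $0$ of height at most $n$ is a countable union of measurable sets, on each of which the outcome is $v[r/y],c$ for a fixed value $v$ and flag $c$. Use induction on $n$. Conditionals split the set along a Borel condition. Rule \textbf{(tr)} splits it along the Borel condition $0\in I$ and the analytic, hence measurable, condition $I=\{0\}$. For sequential composition, apply the hypothesis to the first premise and then, on each piece, to the second. The other rules cause no splitting. The claim for $p=g\,y$ finishes the proof.
\end{proof}

\section{Full Abstraction for Complete Models}\label{sec:nogo}

One might hope to repair Theorem~\ref{thm:fa}(3) by removing undefinable elements and passing to a quotient, as Milner did for PCF. We show that no complete model can result.

\begin{definition}[Ordered model]
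An \emph{ordered model} assigns posets $V_A$ and $C_A$ to each type $A$. To each value or computation $e$ of type $A$ in context $\Gamma$ it assigns a monotone map $\msem e$ from $\prod_{x\colon B\in\Gamma}V_B$ to $V_A$ or $C_A$, respectively, independent of unused variables. We require:
\begin{enumerate}
\item[(M1)] $\msem{p[v/x]}\gamma=\msem p(\gamma,\msem v\gamma)$;
\item[(M2)] $\msem v\leq\msem w$ if the closed value $v$ arises from $w$ by replacing a subterm by $\Omega$;
\item[(M3)] $\msem{\now\star}$ is maximal in $C_1$;
\item[(M4)] if $\msem{p[r/y]}\gamma=\msem{\now\star}$ for all real constants $r$, then $\msem{\lambda y.\,p}\gamma=\msem{\lambda y.\,\now\star}$.
\end{enumerate}
The model is \emph{fully abstract} if contextually equivalent terms have equal denotations, and closed terms with equal denotations are contextually equivalent.
\end{definition}

Condition (M2) holds if $\Omega$ denotes a least element and term formers act monotonically. Condition (M4) is the only form of extensionality that we need; it holds if functions on $\real$ are determined by their values at real numbers. Nothing is assumed about continuity or about the interpretation of recursion and time, and full abstraction is required only for equivalence, not for the preorder.

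Put $L=1\to\nat$, $K=L\times L\to\nat$ and $T=K\to\nat$.

\begin{theorem}\label{thm:nogo}
For every signature $\Sigma$ and every fully abstract ordered model, the poset $V_T$ contains an increasing sequence that has no upper bound. In particular, no ordered model by $\omega$-complete posets is fully abstract.
\end{theorem}

We construct a test that no program passes, although each finite part of it is passed by the later members of an increasing sequence of programs. Write $\underline n=\lambda x.\,\now n$ for the constant function of type $L$, and let
\[
\kw{need}(n,p)=x\ass\kw{inst}(p);\ \mif{x=n}{\now n}{\Omega}.
\]
This denotes $\eta(n)$ if $p$ does, and $\emp$ otherwise. Define values of type $K$ by
\begin{align*}
h_*&=\lambda\brks{a,b}.\ \kw{need}(0,b\,\star),\\
h_n&=\lambda\brks{a,b}.\ j\ass\kw{inst}(a\,\star);\ \mif{j=n}{\now1}{\bigl(\mif{j\leq n}{\kw{need}(1,b\,\star)}{\Omega}\bigr)}.
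\end{align*}
We use the same names for their denotations. Say that $\varphi\in\sem T$ is \emph{correct at $n$} if $\varphi(h_*)=\eta(0)$ and $\varphi(h_n)=\eta(1)$.

\begin{lemma}\label{lem:chain}
There are closed values $F_0,F_1,\dots$ of type $T$ such that $\sem{F_N}$ is correct at all $n<N$, and $\msem{F_0}\leq\msem{F_1}\leq\cdots$ in every fully abstract ordered model.
\end{lemma}
\begin{proof}
In the context $h\colon K$, define computations for $j\leq N$ by downward recursion:
\begin{align*}
P^N_N&=\now0, & P^N_j&=\kw{inst}\bigl(h\brks{\underline j,\lambda x.\,P^N_{j+1}}\bigr),\\
Q^N_N&=\Omega, & Q^N_j&=\kw{need}\bigl(1,h\brks{\underline j,\lambda x.\,Q^N_{j+1}}\bigr).
\end{align*}
For $N\leq M$, let
\[
F_{N,M}=\lambda h.\ i\ass P^M_0;\ \mif{i=0}{\kw{need}\bigl(0,h\brks{\lambda x.\,\Omega,\underline0}\bigr)}{Q^N_0}.
\]
We claim that
\begin{equation}\label{eq:F}
\sem{F_{N,M}}(h)=
\begin{cases}
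\eta(0)&\text{if }h(\bot,\underline0)=\eta(0),\\
\eta(1)&\text{if }\sem{Q^N_0}h=\eta(1),\\
\emp&\text{otherwise.}
\end{cases}
\end{equation}
In the first case $h(\underline j,\underline0)=\eta(0)$ for all $j$ by monotonicity. Downward induction gives $\sem{P^M_j}h=\eta(0)$, and the first branch returns $0$. For the second case, downward induction from $j=N$ gives $\sem{Q^N_j}\sqsubseteq\sem{P^M_j}$. So $\sem{P^M_0}h=\eta(1)$, and the second branch returns $1$. In the remaining case both branches denote $\emp$.

Put $F_N=F_{N,N}$. The first case of~\eqref{eq:F} applies to $h_*$. For $n<N$ we have $\sem{Q^N_n}h_n=\eta(1)$, because $h_n$ ignores its second argument when the first is $\underline n$. Since $h_n(\underline j,\underline1)=\eta(1)$ for $j<n$, it follows that $\sem{Q^N_0}h_n=\eta(1)$. So $\sem{F_N}$ is correct at $n$.

By~\eqref{eq:F} and Lemma~\ref{lem:ctx}(1), $F_{N,N}\simeq F_{N,N+1}$. The latter term arises from $F_{N+1,N+1}$ by replacing $Q^{N+1}_N$ by $\Omega$. Full abstraction and (M2) give $\msem{F_N}=\msem{F_{N,N+1}}\leq\msem{F_{N+1}}$.
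\end{proof}

\begin{lemma}\label{lem:undef}
There is no closed value $F\colon T$ such that $\sem F$ is correct at all $n$.
\end{lemma}
\begin{proof}
Fix a non-principal ultrafilter on $\nat$, to which ``almost all'' refers. A \emph{germ} in a poset is a family $(b_n)$, defined for almost all $n$, that has an upper bound. We identify germs that agree for almost all $n$. Germs in a discrete poset are constant, and applying a germ of monotone maps to a germ yields a germ. For a germ $(m_n)$ of trajectories, either almost all $m_n$ are empty, or almost all are non-empty. In the latter case they share their flag at $0$, and $(m_n^0)$ is a germ.

Define a relation $\mathcal R$ between elements and germs by induction on types. It is equality at base types and componentwise at products, and
\begin{itemize}
\item $\varphi\mathrel{\mathcal R}(\varphi_n)$ iff $a\mathrel{\mathcal R}(b_n)$ implies $\varphi(a)\mathrel{\mathcal R}(\varphi_n(b_n))$;
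\item $m\mathrel{\mathcal R}(m_n)$ iff, whenever $m$ and almost all $m_n$ are non-empty, their flags at $0$ agree and $m^0\mathrel{\mathcal R}(m_n^0)$.
\end{itemize}
For a fixed germ, the elements related to it are closed under directed suprema, by induction on types. At function types they include $\bot$.

We claim that $\gamma\mathrel{\mathcal R}(\gamma_n)$ implies $\sem e\gamma\mathrel{\mathcal R}(\sem e\gamma_n)$ for every term $e$. Use induction on $e$. Sequential composition follows from (H2). For evolutions, $\gamma$ and almost all $\gamma_n$ have the same base components. Hence $I_\gamma=I_{\gamma_n}$ for almost all $n$, and the initial values are related by the induction hypothesis. For recursion, consider the fixed germ $(\mu\Phi_{\gamma_n})$. If $\varphi$ is related to it, the induction hypothesis relates $\Phi_\gamma(\varphi)$ to $(\Phi_{\gamma_n}(\mu\Phi_{\gamma_n}))$, which is the same germ. Fixpoint induction gives $\mu\Phi_\gamma\mathrel{\mathcal R}(\mu\Phi_{\gamma_n})$. The other cases are immediate.

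The family $(h_n)$ is bounded by the constant map with value $\eta(1)$, so it is a germ. We show that $h_*\mathrel{\mathcal R}(h_n)$. Let $(a,b)\mathrel{\mathcal R}((a_n,b_n))$, and suppose that $h_*(a,b)\neq\emp$. Then $b(\star)=\eta(0)$, so $b_n(\star)\in\{\emp,\eta(0)\}$ for almost all $n$. The family $(a_n(\star))$ is bounded, so $a_n(\star)=\eta(n)$ for at most one $n$. But $h_n(a_n,b_n)\neq\emp$ requires $a_n(\star)=\eta(n)$ or $b_n(\star)=\eta(1)$. Hence $h_n(a_n,b_n)=\emp$ for almost all $n$, as required.

For closed $F$, the claim relates $\sem F$ to its own constant germ, so $\sem F(h_*)\mathrel{\mathcal R}(\sem F(h_n))$. If $\sem F(h_*)=\eta(0)$, it follows that $\sem F(h_n)\in\{\emp,\eta(0)\}$ for almost all $n$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:nogo})]
The term $h_n$ makes sense with $n$ a variable. In the context $g\colon T,\ y\colon\real$, consider the test
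\[
p=n\ass\kw{lev}\,y;\ \kw{need}(0,g\,h_*);\ \kw{need}(1,g\,h_n);\ \now\star .
\]
It succeeds at $(\varphi,r)$ iff $\varphi$ is correct at $\ell(r)$. Since $\ell$ maps $[0,1]$ onto $\nat$, Lemma~\ref{lem:undef} shows that no closed value passes $p$. By Lemma~\ref{lem:test},
\begin{equation}\label{eq:equiv}
\kw{all}(\lambda y.\,p)\simeq\kw{cut}(\lambda y.\,p).
\end{equation}

Take a fully abstract ordered model, and suppose that the sequence $\msem{F_N}$ of Lemma~\ref{lem:chain} has an upper bound $\bar g$. Given a real $r$, choose $N>\ell(r)$. Then $p[F_N/g,r/y]\simeq\now\star$ by Lemma~\ref{lem:ctx}(1). Full abstraction, (M1) and monotonicity give
\[
\msem{\now\star}=\msem{p[r/y]}\msem{F_N}\leq\msem{p[r/y]}\bar g .
\]
By (M3) this is an equality for every $r$, and by (M4) $\msem{\lambda y.\,p}\bar g=\msem{\lambda y.\,\now\star}$. Using (M1), then~\eqref{eq:equiv}, and then (M1) again, we obtain
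\[
\msem{\kw{all}(\lambda y.\,\now\star)}=\msem{\kw{all}(\lambda y.\,p)}\bar g=\msem{\kw{cut}(\lambda y.\,p)}\bar g=\msem{\kw{cut}(\lambda y.\,\now\star)}.
\]
The two outer programs are closed. The first ends at time $1$ and the second never ends, so they are not equivalent. This contradicts full abstraction.
\end{proof}

\begin{remark}\label{rem:term}
The contradiction is due to the upper bound alone. Closed terms modulo $\simeq$, ordered by $\lesssim$, with open terms acting by substitution, form a fully abstract ordered model. Here (M1) is immediate, and (M2)--(M4) follow from Lemma~\ref{lem:ctx}.
\end{remark}

\section{Conclusions and Further Work}

Once trajectories are ordered and continuity is dropped, the hybrid monad supports higher-order functions and general recursion, with soundness and adequacy at all types. The failure of continuity is small in one respect, since $\omega\cdot2$ unfoldings always suffice. It is decisive in another. A program can check infinitely many conditions in one unit of time, and can thereby tell a limit of programs from every actual program. For this reason full abstraction, extensionality and completeness cannot be had together.

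It remains open to describe a fully abstract model without reference to syntax. By Theorem~\ref{thm:nogo}, an extensional one has to be incomplete, as are the sequential functionals for PCF~\cite{Normann,Sazonov}, so models built from strategies are natural candidates. We have also not treated recursive types, or the combination of higher-order hybrid computation with nondeterminism and probability.

\end{document}
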